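\documentclass[11pt,twoside]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\RP{\R^{+}}
\def\g{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\p{{\mathfrak p}}
\def\fu{{\mathfrak u}}
\def\gR{\g_{\R}}
\def\kR{\fk_{\R}}
\def\pR{\p_{\R}}
\def\GR{G_{\R}}
\def\KR{K_{\R}}
\def\cO{{\mathcal O}}
\def\OR{\cO_{\R}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\V{{\mathcal V}}
\def\J{{\mathbf J}}
\def\sw{{\mathsf w}}
\def\sy{{\mathsf y}}
\def\dd{{\mathrm d}}
\def\del{\partial}
\def\odel{\overline{\partial}}
\def\half{\tfrac12}
\def\<{\langle}
\def\>{\rangle}
\def\into{\mathbin{\lrcorner}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
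\newenvironment{proof}{\noindent{\bf Proof}\,\,}{\hfill$\Box$\medskip}

\title{\bfseries An Elementary Construction of the Instanton\\
Kaehler Structure on Real Nilpotent Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Building on work of Kronheimer and Vergne, R.~Brylinski showed that the
canonical symplectic form of a real nilpotent orbit is a Kaehler form.
The complex structure comes from the Vergne diffeomorphism, and the
Hamiltonian functions of the non-compact directions are real parts of
holomorphic functions.

We give a short proof of this theorem which includes the construction of
the diffeomorphisms of Kronheimer and Vergne. It uses no gauge theory,
no variational problem and no hyperkaehler geometry. The analysis consists
of one convexity inequality and the stable manifold theorem at a single
equilibrium.
\end{abstract}

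\section{Introduction}\label{sec:1}

To quantize a coadjoint orbit on the pattern of the Fock model, one needs
to know which functions on the orbit are to be holomorphic. For the
nilpotent orbits of a real semisimple group $\GR$ there is a canonical
answer, once a Cartan decomposition $\gR=\kR\oplus\pR$ is chosen. The
answer is easy to state, but the known proofs pass through a good deal of
gauge theory. Our purpose is to reach it directly.

Let $\OR$ be a real nilpotent orbit, $\sigma$ its
Kirillov-Kostant-Souriau (KKS) form, and $\cO$ the complex orbit
containing it. In 1990 Kronheimer \cite{Kr} proved that $\cO$ is
diffeomorphic to a space of instantons. In 1995 Vergne \cite{Ve} deduced a
diffeomorphism
\[\V:\OR\to Y\]
onto an orbit $Y\subset\p$ of the complexified maximal compact subgroup.
The theorem of Brylinski \cite[Theorems 7.2, 7.5, 7.9 and 9.3]{Br} says that
the complex structure $\J$ pulled back from $Y$ makes $(\OR,\sigma)$ a
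Kaehler manifold, and that $\V$ obeys the Triple Sum Formula
\[w=\mu(w)+\half\V(w)+\half\overline{\V(w)},\]
where $\mu$ is the projection to $\kR$. Thus the linear functions on $\OR$
given by $\pR$ are real parts of holomorphic functions.

The proof in \cite{Br} takes two substantial results as given. The first
is Kronheimer's diffeomorphism. It is obtained by classifying the solutions
of a complex equation up to complex gauge equivalence, and then solving a
real equation in each class by the variational method of Donaldson
\cite{Do}. The second is the hyperkaehler metric of the instanton moduli
space, with its moment maps. The later extensions to other orbits by
Biquard \cite{Bi} and Bielawski \cite[\S3]{Bie} also rest on the moduli
theory of Nahm's equations. Schmid and Vilonen \cite{SV} construct an
equivariant diffeomorphism $\OR\to Y$ by other means, but they quote
\cite{Kr} for the instanton parametrization. Finite-dimensional
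constructions of the hyperkaehler metric are known for the classical Lie
algebras \cite{KS} and, by Poisson methods, for $\mathfrak{sl}(2,\C)$
\cite{Xu,NQ}.

We assume neither result. In \S\ref{sec:2} we show that a matrix which
intertwines two decaying solutions of Nahm's equations has non-increasing
norm. This one fact gives uniqueness, an a priori bound, and control of
first variations. In \S\ref{sec:3} we obtain Kronheimer's diffeomorphism:
the points of $\cO$ at which a solution exists form an open and closed
set. In \S\ref{sec:4} we deduce the Vergne diffeomorphism and the Triple
Sum Formula (Theorem \ref{thm:vergne}). In \S\ref{sec:5} we prove the
Kaehler property (Theorem \ref{thm:kaehler}) by computing the Poisson
brackets of the coordinates of $\V$. These two theorems together are
Brylinski's. In \S\ref{sec:6} we recover her Kaehler potential and her
embedding of $\OR$ in $T^*Y$. We do not need, and do not construct, the
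full hyperkaehler structure.

Several ingredients are borrowed. The convexity of the trace of a gauge
transformation is Donaldson's device for uniqueness \cite{Do}, also used in
\cite{Kr}. The gradient flow and its study by means of $\mathfrak{sl}(2)$
come from \cite{Kr}; see also \cite{SV}. The involution argument in
\S\ref{sec:4} is Vergne's, in the form given in \cite[\S6]{Br}, and
\S\ref{sec:6} follows \cite[\S8]{Br}. Our use of bounded Jacobi fields is
modelled on the theory of horospheres \cite{HI}. The brackets in
\S\ref{sec:5} have the shape proposed by Xu \cite{Xu}, who found the
required symmetric tensor for $\mathfrak{su}(2)$. Our contribution is to
show that the convexity inequality can replace both the variational
existence proof and the hyperkaehler metric.

\section{Decaying Solutions of Nahm's Equations}\label{sec:2}

In this section we prove the comparison lemma and draw three consequences.

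Let $\g=\fk\oplus\p$ be the complexification of $\gR=\kR\oplus\pR$, and let
$\fu=\kR\oplus i\pR$. Only adjoint actions will matter, so we let $G$ be the
adjoint group of $\g$, and $U,\GR,K,\KR$ its connected subgroups with Lie
algebras $\fu,\gR,\fk,\kR$. Using the adjoint representation and an
orthonormal basis of $\fu$, we regard $\g$ as a Lie algebra of $N\times N$
matrices. Then $G$ is closed in $SL(N,\C)$, and $\fu$ is the set of
skew-Hermitian elements of $\g$. We put
\[(u,v)=\tr uv,\qquad \<u,v\>=\tr uv^*,\qquad |u|^2=\<u,u\>.\]
Throughout, $(abc)$ is a cyclic permutation of $(123)$.

For $T=(T_1,T_2,T_3)\in\fu^3$, let $T(t)$ be the solution of Nahm's
equations
\begin{equation}\label{eq:nahm}
\dot T_a=[T_b,T_c]
\end{equation}
with $T(0)=T$. Let $\cD\subset\fu^3$ be the set of $T$ for which $T(t)$
exists for all $t\ge0$ and tends to $0$. For $T\in\cD$ the three functions
$|T_a(t)|^2$ have the same derivative and the same limit, so
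\begin{equation}\label{eq:norms}
|T_1(t)|=|T_2(t)|=|T_3(t)|.
\end{equation}
Define $\Phi_a:\fu^3\to\g$ by $\Phi_a(T)=T_b+iT_c$. In the variables
$w=\Phi_1(T)$ and $y=iT_1=y^*$, the equations read
\begin{equation}\label{eq:lax}
\dot w=[y,w],\qquad \dot y=\half[w,w^*].
\end{equation}
In particular $w(t)$ stays in one adjoint orbit. By cyclic symmetry, each
pair $(\Phi_a(T),iT_a)$ satisfies (\ref{eq:lax}).

Call $X\in\fu^3$ a \emph{standard triple} if $[X_b,X_c]=-X_a$. Then
$X(t)=X/(1+t)$, so $X\in\cD$. The three elements $\Phi_a(X)$ are conjugate,
because every automorphism of $\mathfrak{su}(2)$ is inner.

We use the following standard facts (see \cite{CM}). A nilpotent orbit
$\cO\subset\g$ is a connected, locally closed, $\C^*$-stable submanifold.
It contains $\Phi_1(X)$ for some standard triple $X$. Indeed, the
Jacobson-Morozov theorem gives a homomorphism $SL(2,\C)\to G$ attached to
$\cO$, and after conjugation it maps $SU(2)$ into $U$.

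\begin{lemma}\label{lem:comp} Comparison Lemma.
Let $(w,y)$ and $(\tilde w,\tilde y)$ be solutions of {\rm(\ref{eq:lax})}
on $[0,\infty)$ which tend to $0$. Suppose $\tilde w(0)=g_0w(0)g_0^{-1}$ with
$g_0\in G$, and define $g(t)\in G$ by
\begin{equation}\label{eq:g}
\dot g=\tilde yg-gy,\qquad g(0)=g_0.
\end{equation}
Then $\tilde w=gwg^{-1}$ and $|g(t)|\le|g_0|$ for all $t\ge0$.
\end{lemma}
\begin{proof}
On the space of $N\times N$ matrices consider the operators
$\sw m=\tilde wm-mw$ and $\sy m=\tilde ym-my$. Then $\sy$ is Hermitian,
$\sw^*m=\tilde w^*m-mw^*$, and the pair $(\sw,\sy)$ again satisfies
(\ref{eq:lax}). Hence $\sw g$, like $g$, solves the linear equation
$\dot m=\sy m$. It vanishes at $t=0$, so $\sw g=0$ for all $t$. This is the
first assertion. It follows that
\[\frac{\dd}{\dd t}|g|^2=2\<\sy g,g\>,\qquad
\frac{\dd^2}{\dd t^2}|g|^2=4|\sy g|^2+\<[\sw,\sw^*]g,g\>
=4|\sy g|^2+|\sw^*g|^2.\]
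By the Cauchy-Schwarz inequality, $\log|g|^2$ is convex. Its derivative
tends to $0$ because $\sy$ does. So it is non-increasing.
\end{proof}

\begin{corollary}\label{cor:inj}
Each $\Phi_a$ is injective on $\cD$.
\end{corollary}
\begin{proof}
Suppose $\tilde w(0)=w(0)$ and take $g_0=1$. Then $\tr g^*g\le N$ and
$\det g^*g=1$, so $g^*g=1$ by the inequality of arithmetic and geometric
means. Thus $\dot g(0)=\tilde y(0)-y(0)$ is skew-Hermitian as well as
Hermitian, and it vanishes.
\end{proof}

We put $\hat T(t)=(1+t)T(t)$. As a function of $\log(1+t)$, this is a
trajectory of the vector field $F$ on $\fu^3$ given by
\begin{equation}\label{eq:F}
F(Z)_a=Z_a+[Z_b,Z_c].
\end{equation}
The field $F$ is the gradient of $\half|Z|^2+\<Z_1,[Z_2,Z_3]\>$, and its
zeros are the standard triples.

\begin{corollary}\label{cor:bound}
Let $T\in\cD$. The orbit $\cO$ of $\Phi_1(T)$ is nilpotent, and:
\begin{itemize}
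\item[\rm(i)] $|\hat T(t)|\le C$ for all $t\ge0$, with $C$ uniform as
$\Phi_1(T)$ ranges over a compact subset of $\cO$;
\item[\rm(ii)] every limit point $Z$ of $\hat T(t)$ as $t\to\infty$ has
$\Phi_1(Z)\in\cO$, and some limit point is a standard triple;
\item[\rm(iii)] $\Phi_2(T)$ and $\Phi_3(T)$ lie in $\cO$.
\end{itemize}
\end{corollary}
\begin{proof}
The closure of $\cO$ contains $0$, so $\cO$ is nilpotent. Fix a standard
triple $X$ with $e=\Phi_1(X)\in\cO$ and write $\Phi_1(T)=g_0eg_0^{-1}$. Over
a compact subset of $\cO$ we may take $g_0$ bounded. Comparing $T(t)$ with
$X/(1+t)$ we get
\[\Phi_1(\hat T(t))=g(t)\,e\,g(t)^{-1},\qquad |g(t)|\le|g_0|.\]
The set $\{g\in G:|g|\le|g_0|\}$ is compact, so $\Phi_1(\hat T(t))$ stays in a
compact subset of $\cO$. With (\ref{eq:norms}), this gives (i) and the first
part of (ii). A bounded gradient trajectory accumulates at a critical point
$Z$, which gives the second part. By cyclic symmetry $\Phi_a(T)$ is
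conjugate to $\Phi_a(Z)$ for each $a$. Since $Z$ is standard, (iii) follows.
\end{proof}

From now on we fix a non-zero nilpotent orbit $\cO$ and put
\[\cM=\{T\in\cD:\Phi_1(T)\in\cO\}.\]
This set is stable under $U$ and, by (iii), under cyclic permutations. It is
stable under $\RP$ because $\lambda T(\lambda t)$ solves (\ref{eq:nahm}).
Our third consequence is the infinitesimal form of Lemma \ref{lem:comp}.

\begin{corollary}\label{cor:jacobi}
Let $T^\epsilon$ be a smooth curve in $\fu^3$ which lies in $\cM$. Put
$T=T^0$, and write $\delta$ for the derivative at $\epsilon=0$. Suppose
$\delta w(0)=[v_0,w(0)]$ with $v_0\in i\fu$. Then the equation
\begin{equation}\label{eq:jacobi}
\ddot v=-\sum_a\,[T_a(t),[T_a(t),v]]
\end{equation}
has a solution with $v(0)=v_0$, $\dot v(0)=\delta y(0)$ and
$|v(t)|\le|v_0|$ for all $t\ge0$. In particular, $\delta w(0)=0$ implies
$\delta y(0)=0$.
\end{corollary}
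\begin{proof}
The orbit map $G\to\cO$ is a submersion. So
$w^\epsilon(0)=g_0^\epsilon w(0)(g_0^\epsilon)^{-1}$ for a smooth curve
$g_0^\epsilon=1+\epsilon v_0+O(\epsilon^2)$ in $G$. Let $g^\epsilon(t)$ solve
(\ref{eq:g}) with $\tilde y=y^\epsilon$ and this initial value; then
$g^0(t)=1$. Write $\delta g=v+k$ with $v(t)\in i\fu$ and $k(t)\in\fu$, so
that $v(0)=v_0$ and $k(0)=0$.

For fixed $t$, the logarithm of $(g^\epsilon)^*g^\epsilon$ is traceless and
equals $2\epsilon v+O(\epsilon^2)$. Hence
$|g^\epsilon|^2=N+2\epsilon^2|v|^2+O(\epsilon^3)$, and Lemma \ref{lem:comp}
gives $|v(t)|\le|v_0|$.

Now apply $\delta$ to (\ref{eq:g}), separating Hermitian and skew-Hermitian
parts, and to the relation $w^\epsilon=g^\epsilon w(g^\epsilon)^{-1}$:
\[\dot v=\delta y+[y,k],\qquad \dot k=[y,v],\qquad \delta w=[v+k,w].\]
Thus $\dot v(0)=\delta y(0)$. The second equation of (\ref{eq:lax}) gives
\[\delta\dot y=[k,\dot y]+\half[w^*,[w,v]]+\half[w,[w^*,v]].\]
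Therefore
\[\ddot v=\delta\dot y+[\dot y,k]+[y,\dot k]
=[y,[y,v]]+\half[w^*,[w,v]]+\half[w,[w^*,v]],\]
which is (\ref{eq:jacobi}). For the last assertion take $v_0=0$.
\end{proof}

\section{The Kronheimer Diffeomorphism}\label{sec:3}

In this section we show that each $\Phi_a$ identifies $\cM$ with $\cO$.

We use the local stable manifold theorem in the following form
(\cite{Ke}, \cite[\S9.2]{Te}). \emph{Let $X$ be a zero of a smooth vector
field on $\R^n$, not necessarily hyperbolic, with linearization $L$. Then
there is a smooth submanifold $W$ through $X$ whose points all flow to $X$,
such that $T_XW$ is the sum of the generalized eigenspaces of $L$ for the
eigenvalues with negative real part.}

By a \emph{patch} we mean a smooth submanifold of $\fu^3$ which is contained
in $\cM$ and has dimension $\dim_\R\cO$.

\begin{lemma}\label{lem:patch}
Every standard triple $X\in\cM$ lies on a patch.
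\end{lemma}
\begin{proof}
Let $Q_a=-\ad X_a$, and let $R_a$ be the cross product with the $a$th basis
vector of $\R^3$. Then $[Q_a,Q_b]=Q_c$ and $[R_a,R_b]=R_c$, so $\g$ and
$\C^3$ are representations of $\mathfrak{su}(2)$. Let $V_j$ be the
irreducible representation of dimension $2j+1$. On it the Casimir operator,
minus the sum of the squares of the three generators, is $j(j+1)$. We have
$\C^3=V_1$, and we write $\g$ as a sum of $V_j$'s.

The linearization of (\ref{eq:F}) at $X$, acting on
$\fu^3\otimes\C=\g\otimes\C^3$, is
\[L=1-\sum_aQ_a\otimes R_a.\]
On a summand $V_l\subset V_j\otimes V_1$ we have
$l(l+1)=j(j+1)+2-2\sum_aQ_a\otimes R_a$, and so
\[L=\half\big(l(l+1)-j(j+1)\big).\]
By the Clebsch-Gordan rule this is negative exactly on the summands
$V_{j-1}$. Summing over the non-trivial summands $V_j$ of $\g$, we find for
the stable manifold $W$ of $F$ at $X$
\[\dim W=\sum(2j-1),\qquad \dim U\cdot X=\sum(2j+1),\qquad
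\dim_\R\cO=\sum4j.\]
The last equality holds because $\ad\Phi_1(X)$ has rank $2j$ on $V_j$.

If $T\in W$ then $\hat T(t)\to X$. So $T\in\cD$, and $T\in\cM$ by Corollary
\ref{cor:bound}(ii). Hence $U\cdot W\subset\cM$. The orbit $U\cdot X$
consists of zeros of $F$, so its tangent space lies in $\ker L$ and meets
$T_XW$ only in $0$. Choose a submanifold $U'\subset U$ through $1$
complementary to the stabilizer of $X$. The action map $U'\times W\to\fu^3$
is then an immersion at $(1,X)$, and the image of a small neighborhood of
$(1,X)$ is a patch.
\end{proof}

\begin{theorem}\label{thm:kr} {\rm(Kronheimer)}
$\cM$ is a smooth submanifold of $\fu^3$, and each $\Phi_a:\cM\to\cO$ is a
$(U\times\RP)$-equivariant diffeomorphism.
\end{theorem}
\begin{proof}
Equivariance is clear, and we may take $a=1$. On a patch $P$, the map
$\Phi_1$ is an injective immersion by Corollaries \ref{cor:inj} and
\ref{cor:jacobi}. So it is a diffeomorphism from $P$ onto an open subset of
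$\cO$. Since $\Phi_1$ is injective on all of $\cM$, the patch $P$ is the
preimage of that subset, and hence is open in $\cM$.

For fixed $t\ge0$, the map $Z\mapsto\hat Z(t)$ is a diffeomorphism between
open subsets of $\fu^3$, and $\hat Z(t)\in\cM$ if and only if $Z\in\cM$. So
it pulls patches back to patches. Let $T\in\cM$. By Corollary
\ref{cor:bound}(ii), $\hat T(t)$ accumulates at a standard triple $X\in\cM$.
Thus for some $t$ it lies on the patch given by Lemma \ref{lem:patch}, and
so $T$ lies on a patch. This shows that $\cM$ is a submanifold, and that
$\Phi_1$ maps it diffeomorphically onto a non-empty open subset of $\cO$.

Since $\cO$ is connected, it remains to see that the image is closed. Let
$T^n\in\cM$ and $\Phi_1(T^n)\to w\in\cO$. Corollary \ref{cor:bound}(i) gives
$|T^n(t)|\le C/(1+t)$ with $C$ independent of $n$. A subsequence of the $T^n$
converges to some $T\in\fu^3$. The solution $T(t)$ obeys the same bound as
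long as it exists, so it exists for all $t\ge0$ and tends to $0$. Hence
$T\in\cM$ and $\Phi_1(T)=w$.
\end{proof}

\begin{remark}\label{rem:same}\rm
The instantons of \cite[\S5]{Br} are solutions $A(\tau)$, $\tau\in\R$, of
$A_a'=-2A_a-[A_b,A_c]$ which tend to $0$ at $+\infty$ and to a prescribed
$U$-orbit of equilibria at $-\infty$. The substitution
\[t=e^{-2\tau},\qquad A(\tau)=2t\,T(t)\]
gives (\ref{eq:nahm}), and the maps
$\zeta_a(A)=\half\lim_{\tau\to\infty}e^{2\tau}A_a(\tau)$ of \cite{Br} become
$T_a(0)$. Each instanton gives a point of $\cM$, by Corollary
\ref{cor:bound}(ii). Conversely, the proof above shows that for $T\in\cM$ the
curve $\hat T(t)$ converges to a standard triple. The $U$-orbit of the limit
is a locally constant function of $T$, hence constant. So $\cM$ is the
instanton space of \cite{Br}, and our $\Phi_a$ are the maps so named there.
\end{remark}

\section{The Vergne Diffeomorphism and the Triple Sum Formula}\label{sec:4}

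We now bring in the real form. Let $\OR\subset\gR$ be a non-zero nilpotent
$\GR$-orbit and let $\cO=G\cdot\OR$. Theorem \ref{thm:kr} gives a
$(U\times\RP)$-equivariant diffeomorphism
\begin{equation}\label{eq:V}
\V=i\,\Phi_2\circ\Phi_1^{-1}:\cO\to\cO.
\end{equation}
Let $\J$ be the pullback by $\V$ of the natural complex structure of $\cO$.
By Remark \ref{rem:same}, these are the $\V$ and $\J$ of \cite[\S7]{Br}. Let
$\mu:\OR\to\kR$ be the projection along $\pR$, and let $z\mapsto\bar z$ be
the conjugation of $\g$ with respect to $\gR$. For $v\in\g$ we define
functions on $\OR$ by
\[\phi^v(w)=(v,w),\qquad f^v(w)=(v,\V(w)).\]

\begin{theorem}\label{thm:vergne} {\rm(Vergne, Brylinski)}
\begin{itemize}
\item[\rm(i)] $\V$ maps $\cO\cap\gR$ onto $\cO\cap\p$. It restricts to a
$(\KR\times\RP)$-equivariant diffeomorphism of $\OR$ onto a connected
component $Y$ of $\cO\cap\p$. This component is a single $K$-orbit and is
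stable under $\C^*$.
\item[\rm(ii)] $\OR$ is a $\J$-complex submanifold of $\cO$. The action of
$\KR$ on it extends to a transitive holomorphic action of $K$. The functions
$f^v$ vanish for $v\in\fk$, and for $v\in\p$ they are the components of a
holomorphic embedding.
\item[\rm(iii)] For $w\in\OR$ we have
\begin{equation}\label{eq:triple}
w=\mu(w)+\half\V(w)+\half\overline{\V(w)}.
\end{equation}
Consequently $\phi^v=\re f^v$ for $v\in\pR$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\vartheta$ be the involution of $\g$ which is $1$ on $\fk$ and $-1$ on
$\p$. On $\fu$ it agrees with $z\mapsto\bar z$. The map
$\gamma T=(-\vartheta T_1,\vartheta T_2,-\vartheta T_3)$ preserves
(\ref{eq:nahm}) and hence $\cD$, and
\[\Phi_1(\gamma T)=\overline{\Phi_1(T)},\qquad
\Phi_2(\gamma T)=-\vartheta\,\Phi_2(T).\]
So for $T\in\cM$, Corollary \ref{cor:inj} gives
\[\Phi_1(T)\in\gR\iff\gamma T=T\iff\Phi_2(T)\in\p.\]
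Thus $\V(\cO\cap\gR)=\cO\cap\p$. These two sets are the fixed sets of the
involutions $z\mapsto\bar z$ and $-\vartheta$ of $\cO$. So they are
submanifolds, with tangent spaces $[\g,w]\cap\gR=[\gR,w]$ and
$[\g,z]\cap\p=[\fk,z]$. Their connected components are therefore the orbits
of $\GR$ and of $K$, respectively. The connected group $\C^*$ preserves each
component of $\cO\cap\p$. This proves (i), and (ii) follows by transport
from $Y$.

For $w\in\OR$, the triple $T=\Phi_1^{-1}(w)$ is fixed by $\gamma$. This means
that $T_2\in\kR$, while $x=iT_3$ and $y=iT_1$ lie in $\pR$. Hence
\begin{equation}\label{eq:xy}
\mu(w)=T_2,\qquad w=\mu(w)+x,\qquad \V(w)=x+iy,
\end{equation}
and this is (iii).
\end{proof}

We define a free action of the circle on $\OR$ by
$e^{is}\star w=\V^{-1}(e^{is}\V(w))$, and call its generator $\theta$. The
equations (\ref{eq:lax}) for the pair $(\Phi_2(T),iT_2)$ are unchanged when
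the first member is multiplied by $e^{is}$. So the action fixes $T_2$, and
\begin{equation}\label{eq:circle}
e^{is}\star w=\mu(w)+x\cos s-y\sin s.
\end{equation}

\section{Poisson Brackets and the Kaehler Structure}\label{sec:5}

In this section we prove that $\sigma$ is a Kaehler form for $\J$. By
(\ref{eq:xy}), the only thing we need to understand is the derivative of $y$.

We regard $y=iT_1$ as a smooth map $\cO\to i\fu$ by means of Theorem
\ref{thm:kr}. For $w\in\cO$, let $S=S_w$ be the complex linear operator on
$\g$ such that
\begin{equation}\label{eq:S}
Sv=-\dd y_w([v,w]),\qquad v\in i\fu.
\end{equation}

\begin{lemma}\label{lem:S}
Let $T=\Phi_1^{-1}(w)\in\cM$. Then $S$ is Hermitian, and
$S+i\ad T_a\ge0$ for each $a$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:jacobi} and linearity, each $v_0\in\g$ is the initial
value of a bounded solution $v$ of (\ref{eq:jacobi}) with $\dot v(0)=-Sv_0$.
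By Corollary \ref{cor:bound}(i), $\ddot v=O(t^{-2})$. So $\dot v$ has a limit,
which is $0$ because $v$ is bounded.

We complete the square in the manner of Bogomolny. Put $D=i\ad T_a(t)$ and
$B=\ad\Phi_a(T(t))$. Then $D=D^*$ and $\dot D=\half[B,B^*]$, so
(\ref{eq:jacobi}) reads
\[\ddot v=\big(D^2+\half BB^*+\half B^*B\big)v=(D^2+\dot D+B^*B)v.\]
Hence $\frac{\dd}{\dd t}\<\dot v-Dv,v\>=|\dot v-Dv|^2+|Bv|^2$. Integrating, we
get
\[\<(S+i\ad T_a)v_0,v_0\>=\int_0^\infty\big(|\dot v-Dv|^2+|Bv|^2\big)\,\dd t.\]
This is real and non-negative for every $v_0$ in the complex space $\g$. So
$S+i\ad T_a$ is Hermitian and non-negative, and $S$ is Hermitian too.
\end{proof}

We keep the sign conventions of \cite{Br}. Hamiltonian vector fields are
defined by $\xi_\phi\into\sigma+\dd\phi=0$, and $\{\phi,\psi\}=\xi_\phi\psi$.
The KKS form is characterized by $\{\phi^u,\phi^v\}=\phi^{[u,v]}$. Thus for
$u\in\gR$ the Hamiltonian vector field of $\phi^u$ is $\xi^u_w=-[u,w]$.

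\begin{theorem}\label{thm:kaehler} {\rm(Brylinski)}
$(\OR,\J,\sigma)$ is a Kaehler manifold, with positive definite metric
$\sigma(\cdot,\J\,\cdot)$. The group $\KR$ and the circle act on it by
commuting Kaehler automorphisms.
\end{theorem}
\begin{proof}
For $v\in\g$ put $\psi^v=(v,y)$ on $\OR$. Then $\psi^v=0$ for $v\in\fk$, and
$f^v=\phi^v+i\psi^v$ for $v\in\p$. By (\ref{eq:S}) and Lemma \ref{lem:S},
\begin{equation}\label{eq:mixed}
\{\phi^u,\psi^v\}=(Su,v)=(u,Sv)=\{\phi^v,\psi^u\},\qquad u,v\in\pR.
\end{equation}

We first show that the circle preserves the Poisson bracket. By
(\ref{eq:circle}), $\theta\phi^v=-\psi^v$ for all $v\in\gR$. The differentials
$\dd\phi^v$ span the cotangent spaces, so it suffices to check that
\[\psi^{[u,v]}=\{\psi^u,\phi^v\}+\{\phi^u,\psi^v\},\qquad u,v\in\gR.\]
If $u$ or $v$ lies in $\kR$, this expresses the $\KR$-equivariance of $y$.
If both lie in $\pR$, the left side is $0$, and so is the right side by
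(\ref{eq:mixed}).

The quarter turn $s=-\pi/2$ fixes $\mu$ and pulls $\phi^v$ back to $\psi^v$
for $v\in\pR$. Therefore
\begin{equation}\label{eq:pure}
\{\psi^u,\psi^v\}=\{\phi^u,\phi^v\}=([\mu,u],v),\qquad u,v\in\pR.
\end{equation}
Extend (\ref{eq:mixed}) and (\ref{eq:pure}) bilinearly to $u,v\in\p$. Since
$\bar v=v^*$ on $\p$, we obtain
\begin{equation}\label{eq:brackets}
\{f^u,f^v\}=0,\qquad
\tfrac i2\{f^u,\overline{f^v}\}=\<(S+i\ad\mu)u,v\>.
\end{equation}

Near a given point, choose holomorphic coordinates $z_1,\dots,z_n$ among the
$f^v$. They Poisson commute. The matrix $\frac i2\{z_j,\bar z_k\}$ is
non-negative by Lemma \ref{lem:S} with $a=2$. It is invertible because the
Poisson tensor of $\sigma$ is non-degenerate. After a linear change of
coordinates it is the identity at the given point, and then
$\sigma=\frac i2\sum\dd z_j\wedge\dd\bar z_j$ at that point. So the closed
form $\sigma$ is positive of type $(1,1)$. Finally, the actions of $\KR$ and
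the circle on $Y$ are holomorphic and commute, and both preserve $\sigma$.
\end{proof}

Let $\Sigma$ be the holomorphic KKS form of $\cO$, so that $\re\Sigma$
restricts to $\sigma$ on $\OR$.

\begin{corollary}\label{cor:ambient}
$(\cO,\J,\re\Sigma)$ is a Kaehler manifold, and $\OR$ is a Kaehler
submanifold of it.
\end{corollary}
\begin{proof}
In the variables $(\mu,x,y)=(T_2,iT_3,iT_1)$, Nahm's equations are
$\dot\mu=[y,x]$, $\dot x=[y,\mu]$, $\dot y=[\mu,x]$. These involve only the real
Lie bracket. So if we regard $\g=\fu\oplus i\fu$ as a real semisimple Lie
algebra and identify $i\fu\otimes_\R\C$ with $\g$, the Vergne map of the real
orbit $\cO$ is (\ref{eq:V}). Its KKS form is $2\re\Sigma$. Now apply Theorems
\ref{thm:kaehler} and \ref{thm:vergne}(ii).
\end{proof}

\section{The Kaehler Potential and the Embedding in $T^*Y$}\label{sec:6}

The potential and the cotangent embedding now follow from homogeneity. Let
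$E$ be the Euler vector field of $\OR$. Since $\V$ commutes with $\RP$, we
have $\theta=\J E$. Put
\[\beta=E\into\sigma,\qquad \rho=\beta(\theta)=\sigma(E,\J E)>0.\]
The form $\sigma$ is homogeneous of degree $1$, so $\dd\beta=\sigma$. The
function $\rho$ is $\KR$-invariant and homogeneous of degree $1$.

\begin{corollary}\label{cor:pot}
\begin{itemize}
\item[\rm(i)] The circle action is the Hamiltonian flow of $\rho$. For
$v\in\p$,
\[\{\rho,f^v\}=if^v,\qquad f^v=\phi^v-i\{\rho,\phi^v\}.\]
\item[\rm(ii)] $\rho_o=2\rho$ is the unique $\KR$-invariant real function,
homogeneous of degree $1$, such that $\sigma=i\del\odel\rho_o$.
\end{itemize}
\end{corollary}
\begin{proof}
The circle preserves $E$ and $\sigma$, hence $\beta$. Cartan's formula gives
$\theta\into\sigma+\dd\rho=0$. Now (i) follows from $\theta f^v=if^v$ and
$\theta\phi^v=-\psi^v$.

Next, $\beta(\xi)=\sigma(\theta,\J\xi)=-\dd\rho(\J\xi)$ for every tangent
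vector $\xi$. So
\begin{equation}\label{eq:beta}
\beta=-i(\del-\odel)\rho,\qquad \sigma=2i\del\odel\rho.
\end{equation}
Let $\chi$ be the difference of two functions as in (ii). Then $\del\chi$ is a
holomorphic $1$-form. For $u\in\kR$, the holomorphic function
$\del\chi(\xi^u)$ has real part $\half\xi^u\chi=0$. So it is constant, and it
is $0$ by homogeneity. These $\xi^u$ span the tangent spaces over $\C$, since
$K$ is transitive. Hence $\chi$ is constant, and again $0$ by homogeneity.
\end{proof}

\begin{remark}\rm
In \cite[\S\S8--9]{Br} one function $\rho_o$ serves both as the potential in
(ii) and as the Hamiltonian in (i). The two differ by a factor of $2$. This
is visible for $\mathfrak{sl}(2,\R)$, where $\OR=\C^*/\pm1$, the potential is
$\half|z|^2$, each $f^v$ is a multiple of $z^2$, and
$\{\half|z|^2,z^2\}=2iz^2$.
\end{remark}

Let $\Omega$ be the canonical symplectic form of the holomorphic cotangent
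bundle $T^*Y$. We embed $T^*Y$ in $Y\times\fk$ by the projection and the
moment map of $K$.

\begin{corollary}\label{cor:cot}
The map $(\V,\mu):\OR\to Y\times\fk$ embeds $\OR$ in $T^*Y$ as a totally real
submanifold of half the real dimension, and it pulls $\Omega$ back to
$\sigma$.
\end{corollary}
\begin{proof}
Identify $\OR$ with $Y$. By (\ref{eq:beta}),
$\alpha=\beta-i\,\dd\rho=-2i\del\rho$ has type $(1,0)$, so it is a smooth
section of $T^*Y$. For $u\in\kR$ we have
$\alpha(\xi^u)=\sigma(E,\xi^u)=E\phi^u=\phi^u$. Thus this section is
$(\V,\mu)$, and it pulls $\Omega$ back to $\dd\alpha=\sigma$. Suppose that
$\xi$ and $i\xi$ are both tangent to the section. Then $\Omega(\xi,\cdot)$ is
both real and imaginary on its tangent space. Since $\sigma$ is
non-degenerate, $\xi=0$.
\end{proof}

\end{document}
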